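\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kfin}{\K^{\mathrm{fin}}}
\newcommand{\Ksum}{\K^{\mathrm{sum}}}
\newcommand{\Kr}{\K^{(r)}}
\newcommand{\wfree}{w^{\mathrm{free}}}
\newcommand{\wsum}{w^{\mathrm{sum}}}
\newcommand{\wqc}{w^{(r)}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\one}[1]{\lVert #1\rVert_1}
\newcommand{\two}[1]{\lVert #1\rVert_2}
\newcommand{\mx}[1]{\lVert #1\rVert_\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
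\newcommand{\fr}{\mathrm{frac}}
\newcommand{\mf}{\mathrm{mf}}

\title{The Limit of the Minimum Pseudo-Weights\\
       of Wrapped LDPC Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wrapping a low-density parity-check (LDPC) convolutional code modulo $X^r-1$
gives a quasi-cyclic code. Smarandache, Pusane, Vontobel, and Costello proved
that its minimum pseudo-weight is at most the free pseudo-weight of the
convolutional code.

In this paper we determine the limit of the quasi-cyclic minimum pseudo-weights
for every polynomial parity-check matrix, together with the optimal order of
convergence. If no coordinate of the code is identically zero, the limit is the
free pseudo-weight and the convergence is exponential. In contrast to the
Hamming case, the limit need not be reached at any large $r$. In general the
limit is the least pseudo-weight of a two-sided summable pseudo-codeword. It can
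be far below the free pseudo-weight, and when finite it is approached with error
$\exp(-cr^\beta)$ for an explicit, best possible exponent $\beta$. We also
settle the comparison for the fractional weight: the wrapping inequality is
false, and it becomes true with the optimal factor $3/2$.
\end{abstract}

\noindent\textbf{Index terms} --- Convolutional codes, quasi-cyclic codes,
LDPC codes, linear programming decoding, fundamental cone, pseudo-weights,
fractional distance.

\section{Introduction}

The failures of linear programming (LP) decoding are caused by
pseudo-codewords, and the minimum pseudo-weight takes the place that the
minimum distance has in maximum-likelihood decoding \cite{Wiberg,FKKR,VK,FWK}.
A polynomial parity-check matrix $\mH(D)$ defines a convolutional code and, for
each circulant size $r$, a quasi-cyclic (QC) code. Tanner \cite{Tanner} showed
that the minimum distance of the QC code is at most the free distance.
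Smarandache, Pusane, Vontobel, and Costello \cite[Sec.~3.2]{SPVC} proved the
corresponding inequality
\begin{equation}\label{eq:old}
  \wqc\le\wfree
\end{equation}
between the minimum pseudo-weight $\wqc$ of the QC code and the infimum $\wfree$
over finitely supported pseudo-codewords of the convolutional code. Their result
covers the additive white Gaussian noise channel (AWGNC), the binary symmetric
channel (BSC), the binary erasure channel (BEC), and the max-fractional weight.
They did not decide whether it holds for the minimum fractional weight.

Inequality \eqref{eq:old} was extended to time-varying codes in \cite{PSVC}.
Zhou, Mitchell, and Smarandache \cite{ZMS} bounded the free BEC pseudo-weight of
spatially coupled ensembles, for covers of fixed degree, by those of tail-biting
and terminated ensembles, and observed numerically that the resulting growth
rates meet. For recent work on the fundamental cones of these codes, see
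\cite{KMMY}. We know of no converse to \eqref{eq:old} for the AWGNC, BSC, or
max-fractional weights.

For the Hamming weight there is a converse \cite[Sec.~2.1]{SPVC}, and the reason
is simple. A light codeword of a long QC code has a long run of zeros, where it
can be cut open. A light pseudo-codeword need not have any zero entries.
Moreover, erasing its small entries will in general violate the inequalities
that define it.

\subsection{Motivational Example}\label{sec:motiv}

Let $h(D)=1+D+D^2$. A non-negative sequence $(x_t)$ is a pseudo-codeword of $h$
when any three consecutive entries satisfy the triangle inequalities. Two
consecutive zeros force $x=0$, so there is no non-zero finitely supported or
one-sided pseudo-codeword. However, with $\phi=(1+\sqrt5)/2$, the sequence
\[
  x_t=\phi^{-|t|},\qquad t\in\Z,
\]
is a pseudo-codeword, with $\one{x}=2+\sqrt5$ and $\two{x}^2=\sqrt5$. Its AWGNC
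pseudo-weight is less than $8.03$, and wrapping does not increase this value.
The direct sum of $h$ and a repetition code of length $n$ therefore has
$\wfree=n$, while $\wqc<8.03$ for all $r$. So $\wqc$ need not converge to
$\wfree$, and two-sided pseudo-codewords must be taken into account.

\subsection{Paper Goals and Structure}

Let $\wsum$ be the least pseudo-weight of a non-zero summable pseudo-codeword
on the two-sided time axis. For the AWGNC, BSC, and max-fractional weights we
show that, for every $\mH(D)$,
\[
  \lim_{r\to\infty}\wqc=\wsum,\qquad\text{and}\qquad
  0\le\wsum-\wqc\le C\exp(-cr^\beta)\quad\text{if }\wsum<\infty .
\]
Here $\beta=\min\{1,2^{1-k}\}$, where $k$ is computed by a peeling procedure on
the columns of $\mH(D)$. If no coordinate of the code is identically zero, then
$\wsum=\wfree$ and
\[
  \wfree-C\exp\Bigl(-\frac{r}{4\Gamma m}\Bigr)\le\wqc\le\wfree .
\]
Here $m$ is the syndrome former memory, and $\Gamma$ is any number such that
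every symbol lies in a codeword of weight at most $\Gamma$. For monomial
$J\times L$ matrices with $L>J$, the last display holds with $\Gamma=(J+1)!$.

Sec.~\ref{sec:cone} shows how a truncated pseudo-codeword can be repaired at
small cost. Sec.~\ref{sec:comparison} proves the convergence results and treats
the fractional weight. Sec.~\ref{sec:problematic} shows that $\beta$ and the
scale $\Gamma m$ are optimal, and that even a monomial matrix can have
$\wqc<\wfree$ for all large $r$. Sec.~\ref{sec:conclusions} concludes.

\subsection{Notation}

We fix a binary $J\times L$ matrix $\mH(D)=(h_{j\ell}(D))$ whose entries have
degree at most $m$, where $m\ge1$, and we always take $r>m$. The matrix is
\emph{monomial} if every entry is a power of $D$. The letters $C$ and $c$ denote
positive constants that do not depend on $r$ or on the vectors under
consideration; their values may change from line to line. Maxima and
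inequalities of vectors are componentwise, $x_+=\max\{x,0\}$, and $1$ also
denotes the all-one vector. For $r$-periodic vectors, norms and sums are taken
over one period.

\section{Pseudo-Codewords on the Two-Sided Time Axis}\label{sec:cone}

\subsection{Three Fundamental Cones}

A \emph{variable} is a pair $v=(\ell,t)$, consisting of a column $\ell$ and a
time $t\in\Z$. The \emph{check} $(j,t)$ is the set of all $(\ell,t-e)$ such that
$D^e$ occurs in $h_{j\ell}(D)$. The times within a check differ by at most $m$.
Let $d\ge1$ bound both the size of a check and the number of checks containing a
variable.

\begin{definition}[see \cite{VK,FWK,SPVC}]
The cone $\K$ consists of all non-negative vectors $\omega$ with
\begin{equation}\label{eq:cone}
  \omega_v\le\sum_{v'\in\I\setminus\{v\}}\omega_{v'}
  \qquad\text{for every check $\I$ and every $v\in\I$}.
\end{equation}
Its finitely supported, summable, and $r$-periodic elements form the cones
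$\Kfin$, $\Ksum$, and $\Kr$.
\end{definition}

The cone $\Kr$ is the fundamental cone of the QC code. Up to shifts, $\Kfin$ is
the set of pseudo-codewords of the convolutional code used in \cite{SPVC}. By
\eqref{eq:cone}, $\K$ is closed under shifts, sums, pointwise limits, and
\emph{pointwise maxima}. In particular, the wrap-around
$(\pi\omega)_{\ell,t}=\sum_n\omega_{\ell,t+nr}$ maps $\Ksum$ to $\Kr$ and
preserves the $1$-norm.

A \emph{stopping set} is a set of variables that meets no check exactly once.
The support of a codeword or pseudo-codeword is a stopping set, and the
indicator vector of a stopping set lies in $\K$.

\subsection{Frozen Columns}

\begin{definition}\label{def:depth}
Delete columns of $\mH(D)$ by the following two rules, until neither applies.
\begin{itemize}
\item[(P)] If a check has exactly one surviving variable, delete the column of
that variable.
\item[(Q)] If (P) does not apply, \emph{link} two variables whenever they are
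the only survivors of some check. If the resulting graph has infinite
components, delete all columns that meet them.
\end{itemize}
The deleted columns and their variables are \emph{frozen}, and the others are
\emph{active}. The \emph{depth} $k$ is the number of applications of (Q), and we
put $\beta=\min\{1,2^{1-k}\}$.
\end{definition}

If every check has at least three variables, nothing is frozen and $\beta=1$.

\begin{lemma}\label{lem:frozen}
Let $\omega\in\Kr$. Let $M$ be the sum and $z$ the maximum of its frozen
entries. Then $z\le CMr^{-\beta}$. Every vector in $\Ksum$ vanishes on the
frozen columns.
\end{lemma}

\begin{proof}
Let $z_i$ be the maximum of $\omega$ over the columns deleted before the
$(i+1)$-st application of (Q), with $z_k=z$. By \eqref{eq:cone}, an application
of (P) increases the maximum over the deleted columns by a factor of at most
$d$. In particular, $z_0=0$.

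Let $v$ be deleted in the $i$-th application of (Q). By shift invariance, $v$
lies in an infinite component, so an infinite path of links starts at $v$. Along
each link, $\omega$ changes by at most $dz_{i-1}$. If
$1\le n\le\lceil r/m\rceil$, the first $n$ variables on the path are distinct
modulo $r$. Hence $M\ge n(\omega_v-ndz_{i-1})$, and so
\[
  z_i\le C\,(M/n+nz_{i-1}).
\]
The choice $n=\lceil r/m\rceil$ gives $z_1\le CM/r$. If
$z_{i-1}\le CMr^{-\alpha}$ with $0<\alpha\le1$, the choice
$n=\lceil r^{\alpha/2}/m\rceil$ gives $z_i\le CMr^{-\alpha/2}$. This proves the
first claim. For $\omega\in\Ksum$, apply it to $\pi\omega\ge\omega$ and let
$r\to\infty$.
\end{proof}

\subsection{Repairing Truncated Pseudo-Codewords}

The \emph{defect} of a vector $u\ge0$ at a check $\I$ is
\[
  \delta_\I(u)=\max_{v\in\I}
  \Bigl(u_v-\sum_{v'\in\I\setminus\{v\}}u_{v'}\Bigr)_+ .
\]
The next proof uses a geometrically decaying pseudo-codeword, in the spirit of
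the canonical completion of Koetter and Vontobel (see \cite{VK}).

\begin{lemma}\label{lem:repair}
Let $u\ge0$ be summable and zero on the frozen columns. Then there is
$\hat u\in\Ksum$ with $\hat u\ge u$ and
$\one{\hat u-u}\le C\sum_\I\delta_\I(u)$.
\end{lemma}

\begin{proof}
At the end of the procedure in Definition~\ref{def:depth}, no check has exactly
one active variable and all link components are finite. A component meets each
column at most once, since otherwise it would be invariant under a non-zero
shift. It therefore has at most $L$ elements.

Let $\bar u_v$ be the maximum of $u$ on the component of an active $v$, and let
$\bar u_v=0$ for frozen $v$. The difference $\bar u_v-u_v$ is at most the sum of
the defects of the checks that link this component. Thus
$\one{\bar u-u}\le L\sum_\I\delta_\I(u)$ and
$\sum_\I\delta_\I(\bar u)\le(1+dL)\sum_\I\delta_\I(u)$. Only checks with at
least three active variables can have $\delta_\I(\bar u)>0$.

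For active $v$, let $\tau(v)$ be the earliest time in its component. It is
within $(L-1)m$ of the time of $v$, so the values of $\tau$ within a check
differ by at most $Lm$. Put $g_v=(2/3)^{|\tau(v)|/(Lm)}$ for active $v$ and
$g_v=0$ otherwise. Then $g$ is summable and constant on components. In a check
with at least three active variables, each active $v$ satisfies
$\sum_{v'\ne v}g_{v'}\ge\frac43g_v$. Hence $g\in\Ksum$.

There are only $J$ checks up to shifts. So, for each check $\I$ with at least
three active variables, a shifted multiple $g^\I$ of $g$ has $\one{g^\I}\le C$
and satisfies \eqref{eq:cone} with slack at least $1$ at every active $v\in\I$.
Take $\hat u=\bar u+\sum_\I\delta_\I(\bar u)\,g^\I$.
\end{proof}

Applying the lemma to unit vectors shows that $\Ksum\ne\{0\}$ if there is an
active column. It also shows that a matrix without frozen columns has the
following property for some $\Gamma$.

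\begin{definition}
The matrix $\mH(D)$ is \emph{$\Gamma$-covered} if for every variable $v$ there
is $g^v\in\Ksum$ with $g^v_v\ge1$ and $\one{g^v}\le\Gamma$.
\end{definition}

By Lemma~\ref{lem:frozen}, a $\Gamma$-covered matrix has no frozen columns.

\begin{lemma}\label{lem:cut}
Let $\omega\in\K$ have all frozen entries at most $z$. Let $A\subset\Z$ be
finite, and let $A^+$ be the set of times within distance $m$ of $A$. Let $u$ be
the restriction of $\omega$ to the active variables with times in $A$. Let $U$
be the set of active variables with times in $A^+\setminus A$, and put
$b=\sum_{v\in U}\omega_v$.
\begin{itemize}
\item[(a)] There is $\hat u\in\Ksum$ with $\hat u\ge u$ and
$\one{\hat u-u}\le C(b+|A|z)$.
\item[(b)] Suppose that $z=0$ and that each $v\in U$ has a vector $g^v\in\Ksum$
with $g^v_v\ge1$ and $\one{g^v}\le\Gamma$. Then
$\hat u=\max\{u,\max_{v\in U}\omega_vg^v\}$ lies in $\Ksum$, and
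$\one{\hat u-u}\le\Gamma b$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At most $dL|A|$ checks meet the support of $u$. Each of them has
$\delta_\I(u)\le\sum_{v\in\I}(\omega_v-u_v)$, and the other checks have no
defect. The total defect is thus at most $db+d^2L|A|z$, and
Lemma~\ref{lem:repair} applies.

(b) The vector $g=\max_{v\in U}\omega_vg^v$ lies in $\K$ and has
$\one g\le\Gamma b$. We verify \eqref{eq:cone} for $\hat u$ at a variable $v$.
If $\hat u_v=g_v$, it follows from the inequality for $g$, since $\hat u\ge g$.
Otherwise $\hat u_v=\omega_v$ and the time of $v$ lies in $A$. It then follows
from the inequality for $\omega$, since $\hat u\ge\omega$ at all times in $A^+$.
\end{proof}

\begin{lemma}\label{lem:dense}
\begin{itemize}
\item[(a)] If every active column meets a finite stopping set, then $\Kfin$ is
dense in $\Ksum$ with respect to the $1$-norm.
\item[(b)] A monomial matrix with $L>J$ is $(J+1)!$-covered by finitely
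supported vectors.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:cut}(b) to $\omega\in\Ksum$ with $A=[-n,n]$, taking the
$g^v$ to be shifted indicator vectors of finitely many finite stopping sets.
Then $\hat u\in\Kfin$, and $\hat u\to\omega$ as $n\to\infty$.

(b) We use the polynomial form of the perm-pseudo-codewords of Smarandache and
Vontobel \cite{SV}. Choose any $J+1$ columns. For a chosen column $\ell$, let
$g_\ell(D)$ be the permanent, over $\Z[D]$, of the other $J$ chosen columns, and
let $g$ vanish on the remaining columns. Expansion along row $j$ gives
$h_{j\ell}g_\ell=\sum_{\ell'\ne\ell}P_{\ell\ell'}$, where the sum is over chosen
columns and the polynomials $P_{\ell\ell'}=P_{\ell'\ell}$ have non-negative
coefficients. Since $P_{\ell'\ell}\le h_{j\ell'}g_{\ell'}$ coefficientwise,
\eqref{eq:cone} holds. Each chosen $g_\ell$ has non-negative integer
coefficients with sum $J!$. The shifts of these vectors $g$ cover all variables.
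\end{proof}

\section{Limits of the Minimum Pseudo-Weights}\label{sec:comparison}

\subsection{Pseudo-Weights as Noise Energies}

\begin{definition}[see \cite{Wiberg,FKKR,VK,FWK}]
For a non-zero summable vector $\omega\ge0$, put
\[
  w_{\mathrm{AWGNC}}(\omega)=\frac{\one\omega^2}{\two\omega^2},\qquad
  w_{\mf}(\omega)=\frac{\one\omega}{\mx\omega},\qquad
  w_{\mathrm{BSC}}(\omega)=2F^{-1}\bigl(\tfrac12\one\omega\bigr),
\]
where $F(\xi)$ is the sum of the $\xi$ largest entries of $\omega$, linearly
interpolated. From now on, $w$ is any one of these three weights. Its infima
over the non-zero vectors of $\Kr$, $\Ksum$, and $\Kfin$ are $\wqc$, $\wsum$,
and $\wfree$, with $\inf\emptyset=\infty$.
\end{definition}

All three weights are scale invariant and satisfy $w\ge w_\mf\ge1$. They are
continuous in the $1$-norm. (For the BSC, note that $F$ is $1$-Lipschitz in
$\omega$ and strictly increasing near $F^{-1}(\frac12\one\omega)$.) In
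particular, $\wqc$ is attained whenever it is finite.

Pseudo-weights were introduced to measure the least noise that makes a
pseudo-codeword win against the zero word \cite{Wiberg,FKKR,VK}, and we use them
in this form. For $\mu\ge0$, let $E(\mu)=\sum_v\psi(\mu_v)$, where $\psi(x)=x^2$
for the AWGNC and $\psi(x)=x$ for the max-fractional weight. For the BSC, let
$\psi(x)=x$ on $[0,2]$ and $\psi(x)=\infty$ for $x>2$. Then
\begin{equation}\label{eq:energy}
  w(\omega)=\min\{E(\mu):\ \mu\ge0,\ \ip{1-\mu}{\omega}\le0\}.
\end{equation}
Indeed, the optimal $\mu$ is, respectively, proportional to $\omega$,
concentrated on a largest entry, or obtained by filling the largest entries up
to level $2$. In each case $\psi$ is convex, non-decreasing, and lower
semicontinuous, with $\psi(0)=0$, $\psi(\frac12)\ge\frac14$, and $\psi(2)\le4$.

\begin{lemma}\label{lem:energy}
\begin{itemize}
\item[(a)] If $\ip{1-\mu}{\omega}\le-\epsilon\one\omega$ with $\epsilon\ge0$,
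then $w(\omega)\le E(\mu)/(1+\epsilon)$.
\item[(b)] Let $u\ge0$ have $N\ge1$ non-zero entries. If $\hat u\ge u$ and
$\one{\hat u-u}\le\epsilon\one u$ with $\epsilon\le1$, then
$w(\hat u)\le w(u)+4\epsilon N$.
\item[(c)] Let $\omega$ minimize $w$ on $\Kr$ or on $\Ksum$, let $W=w(\omega)$,
and let $\mu$ attain \eqref{eq:energy}. Then $\mu\le W$, at most $4W$ entries of
$\mu$ exceed $\frac12$, and $\ip{1-\mu}{\omega}=0$. If $0\le u\le\hat u$ and
$\hat u$ lies in the same cone, then
\begin{equation}\label{eq:compare}
  \ip{1-\mu}{\omega-u}\le\one{\hat u-u}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use $\mu/(1+\epsilon)$ in \eqref{eq:energy}, together with the convexity of
$\psi$.

(b) Let $\mu$ attain \eqref{eq:energy} for $u$. Put
$\mu'=(1-\epsilon)\mu+2\epsilon$ on the support of $u$ and $\mu'=0$ elsewhere.
Convexity gives $E(\mu')\le w(u)+4\epsilon N$, and
\[
  \ip{1-\mu'}{\hat u}\le(1-\epsilon)\ip{1-\mu}{u}-\epsilon\one u
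  +\one{\hat u-u}\le0 .
\]

(c) The first two claims follow from $E(\mu)=W\ge1$. By (a) and minimality,
$\ip{1-\mu}{\cdot}$ is non-negative on the cone, so it vanishes at $\omega$.
Finally, $0\le\ip{1-\mu}{\hat u}\le\ip{1-\mu}{u}+\one{\hat u-u}$.
\end{proof}

\subsection{Convergence of the Minimum Pseudo-Weights}

\begin{theorem}\label{thm:main}
For every $\mH(D)$ and each of the three weights, $\wqc\le\wsum\le\wfree$ and
$\lim_{r\to\infty}\wqc=\wsum$. More precisely:
\begin{itemize}
\item[(a)] If all columns are frozen, then $\wsum=\infty$ and
$\wqc\ge cr^\beta$.
\item[(b)] Otherwise $\wsum$ is finite and attained, and
$\wsum-\wqc\le C\exp(-cr^\beta)$.
\item[(c)] If $\mH(D)$ is $\Gamma$-covered, then
\[
  \wsum-\wqc\le C\exp\Bigl(-\frac r{4\Gamma m}\Bigr).
\]
In addition, with $\eta=\exp\bigl(-r/(16\Gamma m\wqc)\bigr)$, the explicit bound
$\wsum-\wqc\le32\Gamma Lr\eta$ holds whenever $8\Gamma\eta\le1$.
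\end{itemize}
\end{theorem}

The proof applies \eqref{eq:compare} to truncations of a minimizer. This is a
discrete form of the hole-filling argument of elliptic regularity theory. The
last step is a concentration-compactness argument in the sense of P.-L.~Lions.

\begin{proof}
The inequality $\wqc\le\wsum$ is the wrapping argument of \cite{SPVC}, which is
short in the present notation. Let $\mu$ attain \eqref{eq:energy} for
$\omega\in\Ksum$, and let $\mu'_{\ell,t}=\max_n\mu_{\ell,t+nr}$. Then
$E(\mu')\le E(\mu)$ and $\ip{\mu'}{\pi\omega}\ge\ip\mu\omega$, so
$w(\pi\omega)\le w(\omega)$. Part (a) follows from Lemma~\ref{lem:frozen} and
$w\ge w_\mf$. Assume from now on that there is an active column, so that
$\wsum<\infty$.

\medskip\noindent\textbf{Step 1 (truncation).}
Let $\omega$ minimize $w$ on $\Kr$, with $\one\omega=1$. Let $W=\wqc\le\wsum$,
and let $\mu$ attain \eqref{eq:energy}. Let $S$ be the set of times modulo $r$
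at which some entry of $\mu$ exceeds $\frac12$. It is non-empty because
$\ip\mu\omega=1$, and $|S|\le4W$. Let $G\ge r/(4W)$ be the largest gap between
cyclically consecutive elements of $S$. After a shift, we represent $S$ as a
subset of $[0,r-G]$.

Let $A_n\subset\Z$ be the set of times within distance $nm$ of $S$. Call
$n\ge0$ \emph{admissible} if $2(n+1)m<G$; then the times in $A_{n+1}=A_n^+$ are
distinct modulo $r$. Let $u_n$ be the restriction of $\omega$ to the active
variables with times in $A_n$, and put $T_n=1-\one{u_n}$. Let $z$ be the largest
frozen entry of $\omega$.

For admissible $n$, let $\hat u_n$ be given by Lemma~\ref{lem:cut}, in which
$b=T_n-T_{n+1}$. The vector $\omega-\pi u_n$ is non-negative with sum $T_n$.
Every variable in its support with $\mu_v>\frac12$ is frozen. Hence, by
Lemma~\ref{lem:energy}(c) applied to $\pi u_n$ and $\pi\hat u_n$,
\begin{equation}\label{eq:key}
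  \tfrac12T_n-4W^2z\le\ip{1-\mu}{\omega-\pi u_n}\le\one{\hat u_n-u_n}.
\end{equation}
Suppose that the left-hand side is non-negative, that $T_n\le\frac12$, and that
$2\one{\hat u_n-u_n}\le1$. Then $\ip{1-\mu}{\pi u_n}\le0$, so
$w(u_n)=w(\pi u_n)\le W$. Lemma~\ref{lem:energy}(b) now gives
\begin{equation}\label{eq:lift}
  \wsum\le w(\hat u_n)\le W+8Lr\one{\hat u_n-u_n}.
\end{equation}

\medskip\noindent\textbf{Step 2 (decay in general).}
Lemma~\ref{lem:cut}(a) gives
$\one{\hat u_n-u_n}\le C_1(T_n-T_{n+1})+C_1|A_n|z$ for a constant $C_1\ge1$. We
have $|A_n|\le4W(2nm+1)$. Since $T_n$ includes all frozen entries,
Lemma~\ref{lem:frozen} gives $z\le CT_nr^{-\beta}$. So there is a constant
$c_0>0$ such that every $n$ with $n+1\le c_0r^\beta$ is admissible and satisfies
\[
  C_1|A_n|z+4W^2z\le\tfrac14T_n .
\]
For these $n$, \eqref{eq:key} yields $T_n\le4C_1(T_n-T_{n+1})$. Thus
\begin{equation}\label{eq:decay}
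  T_n\le\Bigl(1-\frac1{4C_1}\Bigr)^n
  \qquad\text{and}\qquad\one{\hat u_n-u_n}\le(C_1+1)T_n .
\end{equation}
For large $r$ we may use \eqref{eq:lift} with $n=\lfloor c_0r^\beta\rfloor-1$.
This proves the bound in (b), the factor $r$ being absorbed by decreasing $c$.

\medskip\noindent\textbf{Step 3 (decay in the covered case).}
Here $z=0$, and Lemma~\ref{lem:cut}(b) turns \eqref{eq:key} into
$T_n\le2\Gamma(T_n-T_{n+1})$. Hence $T_n\le\rho^n$ for admissible $n$, where
$\rho=1-1/(2\Gamma)\ge\frac12$. Suppose that $8\Gamma\rho^{G/(2m)}\le1$. Then
$G\ge6m$, and the largest admissible $n$ is at least $G/(2m)-2$. For this $n$ we
have $\one{\hat u_n-u_n}\le\Gamma T_n\le4\Gamma\rho^{G/(2m)}\le\frac12$. So
\eqref{eq:lift} applies and gives
\begin{equation}\label{eq:gap}
  \wsum-\wqc\le32\Gamma Lr\,\rho^{G/(2m)}.
\end{equation}
Since $G\ge r/(4W)$, we have $\rho^{G/(2m)}\le\eta$. This proves the explicit
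bound in (c).

\medskip\noindent\textbf{Step 4 (the noise forms one cluster).}
We return to the general case and consider any sequence $r\to\infty$. Along a
subsequence, $S$ splits into a fixed number $q$ of clusters of bounded diameter
whose mutual cyclic distances tend to infinity. Shift $(\omega,\mu)$ so that a
point of the $i$-th cluster is at time $0$. Along a further subsequence, the
shifted pairs converge pointwise to $(\omega^i,\mu^i)$ with $\omega^i\in\K$.
Each $\mu^i$ has an entry of at least $\frac12$, so $E(\mu^i)\ge\frac14$.
Fatou's lemma gives $\sum_iE(\mu^i)\le\wsum$.

By \eqref{eq:decay}, no mass of $\omega$ escapes from the clusters. Since $\mu$
is uniformly bounded, it follows that
\[
  \sum_i\one{\omega^i}=1\qquad\text{and}\qquad
  \sum_i\ip{1-\mu^i}{\omega^i}=0 .
\]
So some $\omega^i\ne0$ has $\ip{1-\mu^i}{\omega^i}\le0$, and
\[
  \wsum\le w(\omega^i)\le E(\mu^i)\le\wsum-\tfrac14(q-1).
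\]
Therefore $q=1$, and $\wsum$ is attained. As the sequence was arbitrary, $r-G$
is bounded. Insert this into \eqref{eq:gap}. The strict inequality
$\rho<e^{-1/(2\Gamma)}$ absorbs the factor $r$, which completes the proof of
(c).
\end{proof}

\begin{corollary}\label{cor:free}
If every active column meets a finite stopping set, then
$\lim_{r\to\infty}\wqc=\wfree$. Moreover,
\[
  \wfree-C\exp\Bigl(-\frac r{4\Gamma m}\Bigr)\le\wqc\le\wfree
\]
holds in each of the following cases:
\begin{itemize}
\item[(a)] every variable lies in a codeword, or stopping set, of size at most
$\Gamma$ (such a $\Gamma$ exists if no coordinate of the code is identically
zero);
\item[(b)] $\mH(D)$ is monomial, $L>J$, and $\Gamma=(J+1)!$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dense}(a) and the continuity of $w$, we have $\wsum=\wfree$.
In case (a), the indicator vectors show that $\mH(D)$ is $\Gamma$-covered. In
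case (b), use Lemma~\ref{lem:dense}(b). Theorem~\ref{thm:main} gives the rest.
\end{proof}

\begin{remark}
For an arbitrary matrix, deleting the columns that meet no finite stopping set
does not change $\Kfin$. Hence $\wfree$ is always the limit of the QC minimum
pseudo-weights of this smaller matrix. Periodically time-varying codes are
covered by treating one period as a single time unit.

In the two cases of Corollary~\ref{cor:free}, the vector $\hat u_n$ of Step~3
can be taken to occupy at most $r+O(1)$ consecutive times. So the minimum
pseudo-weights of the terminated codes, which are the upper bounds proposed in
\cite[Sec.~4]{SPVC}, also converge exponentially to $\wfree$.
\end{remark}

\begin{remark}
The BEC behaves like the Hamming case. A stopping set of the QC code with fewer
than $r/m$ elements has a gap of more than $m$ time units, where it can be cut
open. Together with \eqref{eq:old}, this gives
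$\min\{\wfree_{\mathrm{BEC}},r/m\}\le\wqc_{\mathrm{BEC}}\le\wfree_{\mathrm{BEC}}$.
\end{remark}

\subsection{The Minimum Fractional Weight}

Let $\gamma(\omega)$ be the supremum of the entries of $\omega$ and of the
linear forms
\[
  \frac1{|U|-1}\Bigl(\sum_{v\in U}\omega_v-\sum_{v\in\I\setminus U}\omega_v\Bigr),
  \qquad\text{$\I$ a check, $U\subseteq\I$, $|U|\ge3$ odd}.
\]
The fundamental polytope is the part of the fundamental cone where $\gamma\le1$
\cite{FWK}. Let $\wqc_\fr$ be the least $1$-norm of a non-zero vertex of this
polytope for the QC code. Let $\wfree_\fr$ be the infimum of the same quantity
over all terminated codes, that is, over the finitely supported vertices for the
convolutional code.

\begin{theorem}\label{thm:frac}
\begin{itemize}
\item[(a)] For every $\mH(D)$ and every $r$, we have
$\wqc_\fr\le\frac32\wfree_\fr$.
\item[(b)] For every $r\ge2$ there is a matrix of memory one, whose code has no
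identically zero coordinate, with $\wqc_\fr=\frac32\wfree_\fr<\infty$.
\item[(c)] If every active column meets a finite stopping set, then
$\lim_{r\to\infty}\wqc_\fr=\wfree_\fr$.
\end{itemize}
\end{theorem}

\begin{proof}
We start with the observation behind the fractional distance algorithm of
\cite{FWK}. A non-zero vertex has $\gamma=1$. Conversely, a point of the
polytope with $\gamma=1$ lies on a face that avoids the origin, and on this face
the $1$-norm is minimized at a vertex. So $\wqc_\fr$ and $\wfree_\fr$ are the
infima of $\one\omega/\gamma(\omega)$ over the non-zero vectors of $\Kr$ and
$\Kfin$.

(a) Since $\mx\omega\le\gamma(\omega)\le\frac32\mx\omega$, we have
$\wqc_\fr\le\wqc_\mf\le\wfree_\mf\le\frac32\wfree_\fr$.

(b) Let $p=r+5$. Take columns $x^0,\dots,x^r$ with checks
$\{x^{i+1}_t,x^i_{t-1}\}$, two further copies of $x^0$, two further copies of
$x^r$, and $p$ copies of a column $y$. Here and below, \emph{copies} are columns
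forced to be equal by checks of size two. The remaining check at time $t$
consists of the three copies of $x^0_t$, the three copies of $x^r_t$, and one
copy of $y_t$. The code is given by $y=(1+D^r)x^0$, so no coordinate is
identically zero.

Let $x^0$ be a unit impulse and let $y=0$. This determines a vector in $\Kfin$
with $1$-norm $p$ and $\gamma=\frac32$. Hence $\wfree_\fr\le2p/3$.

In $\Kr$, all six $x$-entries of the check at time $t$ equal $x^0_t$. If $U$
contains $i$ of them, the corresponding form is $((2i-6)x^0_t-y_t)/(i-1)$ for
$i=3,5$, or $((2i-6)x^0_t+y_t)/i$ for $i=2,4,6$. Each is at most $x^0_t+y_t$.
Therefore $\one\omega=p(\one{x^0}+\one y)\ge p\gamma(\omega)$, and
$\wqc_\fr\ge p$. By (a), equality holds.

(c) For fixed $\omega\in\Kfin$ and large $r$, wrapping changes neither
$\one\omega$ nor $\gamma(\omega)$. So $\limsup\wqc_\fr\le\wfree_\fr$. Conversely,
normalize minimizers in $\Kr$ by $\gamma=1$, and shift them so that this value
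is attained at a variable or check of time $0$. Along a subsequence realizing
$\liminf\wqc_\fr$, they converge pointwise to some $\omega\in\K$ with
$\gamma(\omega)\ge1$ and $\one\omega\le\liminf\wqc_\fr$. If this lower limit is
finite, approximate $\omega$ using Lemma~\ref{lem:dense}(a).
\end{proof}

\section{Pseudo-Codewords That Cause Slow Convergence}\label{sec:problematic}

We now show that Theorem~\ref{thm:main} is sharp for each of the three weights.
Two facts will be used without comment. Replacing every column by $p$ copies
multiplies all weights by $p$. By \eqref{eq:energy}, the minimum pseudo-weight
of a direct sum is the least of those of the summands.

\subsection{Minimizers with Infinite Support}

\begin{lemma}\label{lem:overlap}
Let $\omega$ minimize $w$ on $\Ksum$, with $\one\omega=1$. For all large $r$,
all variables $(\ell,t)$, and all integers $n\ne0$,
\[
  \wsum-\wqc\ge\tfrac13\min\{\omega_{\ell,t},\omega_{\ell,t+nr}\}.
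\]
In particular, if $\omega$ has infinite support, then $\wqc<\wsum$ for all large
$r$.
\end{lemma}

\begin{proof}
Let $\mu$ attain \eqref{eq:energy}. In each class of variables modulo $r$,
select one at which $\omega$ is largest. Let $\omega'$ and $\mu'$ be the
periodic vectors of selected values. Then $E(\mu')\le\wsum$, and
$\omega'\in\Kr$ because it is a maximum of shifts of $\omega$. For large $r$,
each of the finitely many variables with $\mu_v>\frac12$ and $\omega_v>0$ is
selected. If $\Delta\le1$ is the sum of the unselected entries, then
$\ip{1-\mu'}{\omega'}\le-\Delta/2$. Lemma~\ref{lem:energy}(a) gives
$\wqc\le\wsum/(1+\Delta/2)\le\wsum-\Delta/3$. Finally, at least one of the two
entries in the statement is unselected.
\end{proof}

Let $h=1+D+D^2$ as in Sec.~\ref{sec:motiv}, and let $W_0=\wsum(h)<\infty$. For a
pseudo-codeword $x$ of $h$, the inequality $x_t\le x_{t+1}+x_{t+2}$ gives, by
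induction,
\begin{equation}\label{eq:envelope}
  \max\{x_t,x_{t+1}\}\ge2^{-t}x_0\qquad(t\ge0).
\end{equation}
Let $\mB$ have a column $x$, $q$ copies of a column $y$, and the checks
$\{x_t,x_{t+1},x_{t+2},y_t\}$, in which one copy of $y$ is used. A unit impulse
in $x$ gives a codeword of weight $1+3q$ that meets every column.

\begin{theorem}\label{thm:golden}
\begin{itemize}
\item[(a)] For a sufficiently large absolute constant $q$, we have
$\wfree(\mB)=W_0$ and $\wfree(\mB)-\wqc(\mB)\ge c\,2^{-r}$ for all large $r$.
The free max-fractional weight of $\mB$ is $2+\sqrt5$.
\item[(b)] There is an absolute constant $C_0$ with the following property. For
every $m\ge1$ and arbitrarily large $\Gamma$, there is a matrix of memory $m$ as
in Corollary~\ref{cor:free}(a) with
$\wfree-\wqc\ge c\exp(-C_0r/(\Gamma m))$ for infinitely many $r$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Clearly $\wsum(\mB)\le W_0$. Let $\omega=(x,y)$ be a minimizer in $\Ksum$,
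and let $\mu$ be as in Lemma~\ref{lem:energy}(c). As a vector for $h$, the
sequence $x$ has total defect at most $\one y$, where the norm is that of one
copy. Repair it by Lemma~\ref{lem:repair} for $h$, and apply \eqref{eq:compare}
with $u=(x,0)$. This gives
\[
  (q/2-4W_0^2)\one y\le C\one y,
\]
with $C$ independent of $q$. For large $q$ we conclude that $y=0$. Hence
$\wfree(\mB)=\wsum(\mB)=W_0$.

Normalize so that $\one x=1$, and shift so that $x_0>0$. Among three consecutive
entries, the second largest is at least half the largest. By
\eqref{eq:envelope}, each of the triples $(x_0,x_1,x_2)$ and
$(x_r,x_{r+1},x_{r+2})$ thus has two entries of at least $2^{-r-1}x_0$. These
pairs of positions overlap, so Lemma~\ref{lem:overlap} gives the bound on the
gap.

For the max-fractional weight, put $\theta_t=1-(-1/\phi)^{t+1}>0$. Then
$\theta_0=\phi$, $\theta_0-\theta_1=1$, and
$\theta_{t-1}+\theta_{t-2}-\theta_t=1$ for $t\ge2$. Every summable
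pseudo-codeword of $h$ therefore satisfies
\[
  0\le\sum_{t\ge0}\theta_t(x_{t+1}+x_{t+2}-x_t)=\sum_{t\ge1}x_t-\phi x_0 .
\]
By symmetry, $\one x\ge(1+2\phi)x_0=(2+\sqrt5)x_0$, with equality for
$x_t=\phi^{-|t|}$.

(b) Let $a\ge1$ and $p=2a+1$. Take columns $x^0,\dots,x^{2a}$ with checks
$\{x^{i+1}_t,x^i_{t+m}\}$, take $pq$ copies of $y$, and add the checks
$\{x^0_t,x^a_t,x^{2a}_t,y_t\}$. Up to shifts of the columns, the
pseudo-codewords are the $p$-fold repetitions of $am$ interleaved
pseudo-codewords of $\mB$. So $\wfree=pW_0$, and we may take $\Gamma=p(1+3q)$.
For $r=amr'$ with $r'$ large, part (a) gives
$\wqc=p\,w^{(r')}(\mB)\le pW_0-c\,2^{-r'}$. Finally,
$r'\le3(1+3q)r/(\Gamma m)$.
\end{proof}

The same phenomenon occurs in the monomial class emphasized in \cite{SPVC}.

\begin{theorem}\label{thm:monomial}
For every sufficiently large multiple $J$ of $3$, there is a monomial
$J\times(J+1)$ matrix for which $\wqc<\wfree$ for all large $r$, and no finitely
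supported pseudo-codeword attains $\wfree$.
\end{theorem}

\begin{proof}
Let $\mQ=(D^{j\ell})_{0\le j,\ell\le2}$. It has no frozen column, so
$W_1=\wsum(\mQ)$ is finite. It also has no non-empty finite stopping set.
Indeed, let $t_\ell$ be the last time of such a set in column $\ell$, or
$-\infty$ if there is none. Then $\max_\ell(\ell\xi+t_\ell)$ would be attained
twice at each of $\xi=0,1,2$. But a maximum of three affine functions with
distinct slopes has at most two breakpoints.

For $0\le j<J$ and $0\le\ell\le J$, define
\[
  h_{j\ell}(D)=D^{J\ell\,(j\bmod3)}\quad(\ell\le2),\qquad
  h_{j\ell}(D)=D^{j(1+J\ell)}\quad(\ell\ge3).
\]
We call the first three columns the \emph{core}. The core splits according to
time modulo $J$ into $J$ copies of $\mQ$, with every check repeated $J/3$ times.
In particular, $\wsum\le W_1$. A non-core variable has exactly one check in each
time class modulo $J$. Two of its checks share no other variable, because the
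exponent difference $(j-j')(1+J\ell)$ determines $\ell$ and is not a multiple of
$J$.

Let $\omega$ be a minimizer in $\Ksum$, and let $\mu$ be as in
Lemma~\ref{lem:energy}(c). Let $R$ be the set of time classes that contain a
variable with $\mu_v>\frac12$, so that $|R|\le4W_1$. Let $u$ be the restriction
of $\omega$ to the core variables in these classes, and put $T=\one{\omega-u}$.
A non-core variable $v$ has at least $J-4W_1$ checks outside the classes in $R$.
Summing \eqref{eq:cone} over them gives $\omega_v\le T/(J-4W_1)$. Hence
\[
  \ip{1-\mu}{\omega-u}\ge\Bigl(\frac12-\frac{4W_1^2}{J-4W_1}\Bigr)T .
\]

Now regard $u$, within one class in $R$, as a vector for $\mQ$. Its defect at a
check of $\mQ$ is at most the sum of the non-core entries in any one of the
$J/3$ repetitions of that check. Averaging over the repetitions shows that the
total defect in this class is at most $3T/J$. Lemma~\ref{lem:repair} for $\mQ$
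yields a pseudo-codeword $\hat u\ge u$, supported on the core, with
$\one{\hat u-u}\le CT/J$, where $C$ does not depend on $J$.

For large $J$, \eqref{eq:compare} forces $T=0$. So every minimizer is supported
on the core and therefore has infinite support. Since $\wsum=\wfree$ by
Lemma~\ref{lem:dense}, Lemma~\ref{lem:overlap} completes the proof.
\end{proof}

\subsection{The Effect of Frozen Columns}

Frozen columns vanish in $\Ksum$, but the QC code can exploit them. Let $\mZ_k$
have columns $z^1,\dots,z^k$, a copy $\tilde z^i$ of each, and the checks
\[
  \{z^1_t,z^1_{t+1}\},\qquad
  \{z^i_t,z^i_{t+1},z^{i-1}_t,\tilde z^{i-1}_t\}\quad(2\le i\le k).
\]
The $i$-th application of (Q) deletes exactly $z^i$ and $\tilde z^i$. So all
columns are frozen, and the depth is $k$.

\begin{theorem}\label{thm:beta}
Let $k\ge1$ and $\beta=2^{1-k}$.
\begin{itemize}
\item[(a)] We have $\wqc(\mZ_k)\le Cr^\beta$ for all large $r$.
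\item[(b)] There is a matrix of depth $k$ with $\wsum=\wfree<\infty$ and
$\wfree-\wqc\ge\exp(-Cr^\beta)$ for all large $r$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $A=\lceil4W_0\rceil+1\ge5$, and let $r$ be large. Define
\[
  s_1=\lfloor r/A\rfloor,\quad s_i=\lceil A\sqrt{s_{i-1}}\,\rceil,\qquad
  a_1=1,\quad a_i=a_{i-1}s_i .
\]
Then $2s_i\le s_{i-1}$, and $s=s_k$ satisfies $2\le s\le Cr^\beta$ and
$As\le r$. Fix a time $t_0$, and write $|t-t_0|$ for the cyclic distance modulo
$r$. Put
\[
  \zeta^1_t=1,\qquad\zeta^i_t=a_{i-1}\,(2s_i-|t-t_0|)_+\quad(i\ge2).
\]
We have $\zeta^i_t\ge a_i$ for $|t-t_0|\le s_i$. For $i\ge2$, the increment
$|\zeta^i_{t+1}-\zeta^i_t|$ is at most $a_{i-1}$, and it vanishes unless
$|t-t_0|\le2s_i\le s_{i-1}$. It is therefore at most $\zeta^{i-1}_t$, so
$z^i=\tilde z^i=\zeta^i$ defines a periodic pseudo-codeword of $\mZ_k$.

Next, $\one{\zeta^1}=r\le2Aa_1s_1$. For $i\ge2$ we have
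$\one{\zeta^i}=4a_is_i$ and $a_is_i\ge A^2a_{i-1}s_{i-1}$. Hence
\begin{equation}\label{eq:tents}
  \sum_{i<k}\one{\zeta^i}\le\frac{2A}{A^2-1}\,a_ks
  \le\one{\zeta^k}\le2Aa_ks .
\end{equation}
So the columns $z^k$ and $\tilde z^k$ carry at least half of the total mass, on
at most $4As$ variables. Taking $\mu=2$ on these variables in \eqref{eq:energy}
gives $\wqc(\mZ_k)\le16As$.

(b) Let $p=54A$. Replace every column of $\mB$ by $p$ copies, adjoin $\mZ_k$,
and enlarge the main check to
\[
  \{x_t,x_{t+1},x_{t+2},y_t,z^k_t,\tilde z^k_t\}.
\]
The depth is $k$, and the frozen columns are those of $\mZ_k$. By
Lemma~\ref{lem:frozen} and Theorem~\ref{thm:golden}(a), $\wsum=\wfree=pW_0$.

Let $x$ attain $\wqc(h)\le W_0$, with $\one x=1$ and $x_0=\mx x\ge1/W_0$, and
let $\mu$ attain \eqref{eq:energy} for $x$. Fewer than $A$ entries of $\mu$
exceed $\frac12$. So there is a block $I=[t_0,t_0+s)\subseteq[0,As)$ on which
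$\mu\le\frac12$. Put $\eta=2^{-As}/W_0$. By \eqref{eq:envelope}, at least
$\lfloor s/2\rfloor\ge s/3$ of the times $t\in I$ have $x_t\ge\eta$.

Define $\omega$ by placing $(x-\eta1_I)_+$ on every copy of the column $x$, zero
on the copies of $y$, and $\eta\zeta^i/a_k$ on $z^i$ and $\tilde z^i$. Lowering
$x$ creates defects of at most $2\eta$, and only in main checks that meet $I$.
These checks have $|t-t_0|\le s$, so $z^k_t+\tilde z^k_t\ge2\eta$ compensates
for the defect. Thus $\omega\in\Kr$.

Let $\mu'$ equal $\mu$ on every copy of $x$ and zero elsewhere, so that
$E(\mu')\le pW_0$. By \eqref{eq:tents}, the frozen entries of $\omega$ sum to at
most $8A\eta s$. Therefore
\[
  \ip{1-\mu'}{\omega}\le-\frac{p\eta s}6+8A\eta s\le-\eta
  \qquad\text{and}\qquad\one\omega\le2p .
\]
Lemma~\ref{lem:energy}(a) gives $\wqc\le pW_0/(1+\eta/(2p))$. The gap is thus at
least $c\eta\ge\exp(-Cr^\beta)$.
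\end{proof}

\section{Conclusions}\label{sec:conclusions}

The minimum AWGNC, BSC, and max-fractional pseudo-weights of the wrapped QC
codes always converge, and their limit is the least pseudo-weight of a two-sided
summable pseudo-codeword. For codes without identically zero coordinates, this
limit is the free pseudo-weight. The lower bounds \eqref{eq:old} are then
exponentially accurate, although they may never be exact. The exponent $\beta$
is optimal at every depth, and the decay length $\Gamma m$ is optimal up to an
absolute factor. For the fractional weight, the wrapping inequality needs the
factor $3/2$.

We have not determined the best absolute constant in the exponent
$r/(4\Gamma m)$. The prefactor $C$ of that bound comes from a compactness
argument; the second bound in Theorem~\ref{thm:main}(c) is explicit but has a
smaller exponent. For the fractional weight we have proved convergence without a
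rate.

\end{document}
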